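\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T'}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\re}{\operatorname{Re}}

\title{The Exact Range of Almost Product Evaluations\\ of Binomial Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E\u{g}ecio\u{g}lu, Redmond and Ryavec wrote the Hankel determinant of $\binom{3k+1}{k}$ as a short sum of products, an \emph{almost product}. They raised the possibility that this can be done for every sequence $\binom{\beta k+\alpha}{k}$.

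We prove that it can be done if and only if $\beta\le3$. The result holds for every integer $\alpha$ and every value of the variable in their polynomial entries. For $\beta=3$ we give the evaluation. For $\beta\ge4$ we exclude all finite sums of quotients of Barnes $G$-functions with P-recursive coefficients. The same conclusion holds for the Fuss--Catalan numbers, and for every irrational power series in the field of their generating function.
\end{abstract}

\section{Introduction}

The Hankel determinants of a sequence $\{a_k\}_{k\ge0}$ are
$$H_n=\det[a_{i+j}]_{0\le i,j\le n},\qquad H_{-1}=1 .$$
For integers $\beta\ge1$ and $\alpha$, write $H_n^{(\beta,\alpha)}(x)$ for the Hankel determinant of
$$a_k(x)=\sum_{m=0}^k\binom{\beta k+\alpha-m}{k-m}x^m .$$
At $x=0$ the entries are $\binom{\beta k+\alpha}{k}$. The main theorem of E\u{g}ecio\u{g}lu, Redmond and Ryavec \cite{ERR08} is the evaluation
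\begin{equation}\label{err}
H_n^{(3,1)}(x)=(-1)^n\prod_{i=1}^n\frac{(6i-3)!(3i+2)!(2i-1)!}{(4i-1)!(4i+1)!(3i-2)!}
\sum_{i=0}^n\frac{n!(3n+i+2)!\,2^i(x-3)^i}{(3n+2)!(n-i)!(2i+1)!}.
\end{equation}
They call a sum of $O(n^d)$ products an almost product. From numerical evidence they suggest that every $H_n^{(\beta,\alpha)}(0)$ might be one, and that a single product never suffices when $\beta\ge4$.

Their method of differential equations also reaches the $(2,1)$, $(2,2)$ and $(3,0)$-cases \cite{ERR08,ERR10}. They leave $H_n^{(3,2)}(x)$ and the cases $(3,\alpha)$, $\alpha\ge3$, open. Product formulas for $\beta=3$ were obtained from Gauss's continued fraction by Tamm \cite{Tamm} and by Gessel and Xin \cite{GX}. Cigler and Tyson \cite{CT} evaluated $H_n^{(2,\alpha)}(0)$ on certain residue classes of $n$. We know of no earlier work that decides a case with $\beta\ge4$.

The term almost product is used informally in \cite{ERR08}, and a negative result needs a definition. Let $G$ be the Barnes function, so that $G(u+1)=\Gamma(u)G(u)$. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

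\begin{definition}\label{def}
A \emph{product} is a function
$$P(n)=\gamma^{n^2}\prod_{j=1}^{k}G(\lambda_jn+\eta_j)^{\epsilon_j},
\qquad \gamma>0,\quad \lambda_j\in\mathbb Q_{>0},\quad \eta_j\in\C,\quad \epsilon_j\in\Z .$$
A sequence is an \emph{almost product} if, for all large $n$, it equals a finite sum $\sum_\mu P_\mu(n)S_\mu(n)$ with products $P_\mu$ and P-recursive sequences $S_\mu$.
\end{definition}

By Gauss's multiplication formula, $\prod_{i=1}^n(ki+l)!^{\pm1}$ is a product up to a factor $c_1c_2^n$. Terminating sums of proper hypergeometric terms over any fixed number of indices are P-recursive \cite{WZ}, and so are periodic sequences. The definition therefore covers (\ref{err}) and its analogues with multiple sums. It also allows several unrelated prefactors, and different formulas on different residue classes.

\begin{theorem}\label{main}
Let $\beta\ge1$ and $\alpha$ be integers and let $x\in\C$. Then $H_n^{(\beta,\alpha)}(x)$ is an almost product if and only if $\beta\le3$.
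\end{theorem}

Let $v=y+\cdots$ be the power series solving $y=v(1-v)^{\beta-1}$. The generating function in \cite[Appendix I]{ERR08}, with $t=1/(1-v)$ there, reads
\begin{equation}\label{gf}
F=\sum_{k\ge0}a_k(x)y^{k+1}=\frac{y\,(1-v)^{-\alpha}}{(1-\beta v)(1-xv)} .
\end{equation}
This has a pole at $v=1/\beta$ and at most two poles outside $\{1,\infty\}$, counted with multiplicity. A rational function of $y$ with a pole at $v=1/\beta$ has at least $\beta$ such poles. Hence $F\in\C(v)\setminus\C(y)$ for $\beta\ge3$. This is the only property of $F$ that we need: Theorem \ref{three} evaluates $H_n$ for every such $F$ when $\beta=3$, and Theorem \ref{four} excludes an almost product for every such $F$ when $\beta\ge4$.

Most of the work is in Theorem \ref{four}. Its proof has three steps.
\begin{enumerate}
\item[(I)] Continue the determinants, together with a supposed evaluation, to complex orders $n=\theta-N$.
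\item[(II)] Compute their exponential growth rate as $N\to+\infty$. It is an explicit integral depending on $e^{4\pi i\theta}$.
\item[(III)] Show that this integral has a singularity which the growth rate of an almost product cannot have.
\end{enumerate}

Several ideas are borrowed. The determinants of Section \ref{rules} are tau functions in the sense of Sato and of Segal and Wilson \cite{SW}. Formula (\ref{chr}) is a form of the Christoffel--Uvarov formula; see \cite{Zh} for such transformations. Marchenko's equation was applied to orthogonal polynomials by Geronimo and Case \cite{GC}, and the passage between right and left reflection coefficients is standard in scattering theory \cite{Te}. Extending a recurrence to complex arguments by Carlson's theorem, in order to refute it, is a device of Bell, Gerhold, Klazar and Luca \cite{BGKL}.

\section{Transformation rules}\label{rules}

Let $\K=\C((1/z))$ and $\mathcal O=\C[[1/z]]$. We write $\deg u$ and $\lc u$ for the degree and leading coefficient of $u\in\K$. For $\psi=(f,g)$ and $\psi'=(f',g')$ put $W(\psi,\psi')=fg'-f'g$. A \emph{lattice} is a module $L=\C[z]\psi+\C[z]\psi'\subset\K^2$ with $W(\psi,\psi')\ne0$. Its \emph{degree} is $\delta=\deg W(\psi,\psi')$.

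Put $L_{k,l}=L\cap(z^k\mathcal O\times z^l\mathcal O)$. Since $\K^2=L\oplus z^{-1}(\mathcal O\psi+\mathcal O\psi')$, we have $\dim L_{k,l}=k+l+2-\delta$ for large $k,l$. Let $\mathsf f_i$ and $\mathsf g_i$ be the linear forms extracting the coefficient of $z^i$ from $f$ and from $g$. Define
\begin{equation}\label{tau}
\tau_n(L)=\mathsf f_k\wedge\mathsf f_{k-1}\wedge\cdots\wedge\mathsf f_{\delta-n}\wedge
\mathsf g_n\wedge\mathsf g_{n+1}\wedge\cdots\wedge\mathsf g_l ,
\end{equation}
evaluated on a basis of $L_{k,l}$. Changing the basis, or increasing $k$ or $l$, multiplies all these determinants by one nonzero constant. So $\{\tau_n(L)\}_{n\in\Z}$ is well defined up to such a constant. We write $\doteq$ for equality up to a nonzero factor independent of $n$.

\begin{lemma}\label{lrules}
\begin{enumerate}
\item[(a)] If $F=\sum a_kz^{-k-1}$, the lattice $L_F=\{(qF-q_1,q):q,q_1\in\C[z]\}$ has degree $0$, and $\tau_n(L_F)\doteq H_{n-1}$ for $n\ge0$.
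\item[(b)] If $L'$ is the image of $L$ under $(f,g)\mapsto(uf,u'g)$ with $u,u'\in\K^*$, then $\tau_{n+\deg u'}(L')\doteq(\lc u/\lc u')^n\tau_n(L)$.
\item[(c)] For $(f,g)\mapsto(g,f)$ we have $\tau_n(L')\doteq\tau_{\delta-n}(L)$.
\item[(d)] For $(f,g)\mapsto(f,g+uf)$ we have $\tau_n(L')\doteq\tau_n(L)$ when $2n\ge\delta+\deg u$.
\item[(e)] Every lattice has $\tau_n(L)\ne0$ for some $n\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $k=l$ and the monomial bases for $q_1$ and $q$. The matrix is block triangular, and its only diagonal block that is not $\pm I$ is the Hankel matrix. Parts (b) and (d) are triangular changes of the forms in (\ref{tau}); in (d) take $l\ge k+\deg u$. Part (c) reverses the order of the forms.

For (e), note that $\tau_n=0$ exactly when $L$ contains a nonzero
\begin{equation}\label{ker}
\chi_n=(f,g)\qquad\text{with}\qquad\deg f<\delta-n,\quad\deg g<n .
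\end{equation}
Suppose that this happens for all $n$. Nonzero values of $W$ on $L$ have degree at least $\delta$, so $W(\chi_n,\chi_{n+1})=0$. Hence all $\chi_n$ are polynomial multiples of one nonzero $\chi\in L$. Then $\chi$ satisfies (\ref{ker}) for every $n$, which is impossible.
\end{proof}

A \emph{chain} in $L$ is a sequence of elements
$$\psi_n=(h_nz^{\delta-n-1}+\cdots,\ z^n+\cdots)\in L,\qquad h_n\neq0,$$
indexed by $n\ge n_0$ or by $n\in\Z$.

\begin{lemma}\label{lchain}
Any two consecutive members of a chain are a basis of $L$. Moreover $\tau_{n+1}(L)=h_n\tau_n(L)\ne0$, and there are numbers $b_n$ with
\begin{equation}\label{rec}
z\psi_n=\psi_{n+1}+b_n\psi_n+\frac{h_n}{h_{n-1}}\psi_{n-1}.
\end{equation}
If $L'\subset L$ is a sublattice of codimension $d$, cut out by linear forms $\ell_1,\dots,\ell_d$, then
\begin{equation}\label{chr}
\tau_{n+d}(L')\doteq(-1)^{dn}\tau_n(L)Z_n,\qquad Z_n=\det[\ell_i(\psi_{n+j-1})]_{1\le i,j\le d}.
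\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because $\deg W(\psi_n,\psi_{n+1})=\delta$. An element satisfying (\ref{ker}) has $W(\chi_n,\psi_n)=0$. It is therefore a polynomial multiple of $\psi_n$, and so it is zero. Thus $\tau_n\ne0$. For a suitable $b_n$ the difference of the two sides of (\ref{rec}) satisfies (\ref{ker}), so it vanishes.

All forms in (\ref{tau}) except $\mathsf g_n$ kill $\psi_n$. Passing to $\tau_{n+1}$ replaces $\mathsf g_n$ by $\mathsf f_{\delta-n-1}$, and so multiplies the determinant by $h_n$.

The degree of $L'$ is $\delta+d$. Up to a constant and the sign $(-1)^{dn}$, we get $\tau_{n+d}(L')$ from (\ref{tau}) by replacing $\mathsf g_n,\dots,\mathsf g_{n+d-1}$ with $\ell_1,\dots,\ell_d$. The remaining forms kill $\psi_n,\dots,\psi_{n+d-1}$, and $[\mathsf g_{n+i}(\psi_{n+j})]$ is unitriangular. This gives (\ref{chr}).
\end{proof}

Suppose that $\Pi L\subset L'$ for a nonzero polynomial $\Pi$. The submodules of codimension $d$ in $(\C[z]/\Pi)^2$ form a closed subvariety $\mathcal G$ of a Grassmannian. The basis $\psi_n,\psi_{n+1}$ turns $L'$ into a point of $\mathcal G$, and turns $\ell_1\wedge\cdots\wedge\ell_d$ into a Pl\"ucker vector $\omega_n\neq0$ of that point. By (\ref{rec}) we have the following.
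\begin{quote}
$(*)$\quad For each $j$, $Z_{n+j}$ is a linear form in $\omega_n$. Its coefficients are polynomials in finitely many $b_{n+i}$ and $h_{n+i}^{\pm1}$, and these polynomials depend only on $\Pi$, $d$ and $j$.
\end{quote}

\begin{lemma}\label{lgrowth}
If $h_n\to1$ and $b_n\to0$ as $n\to+\infty$, then $\limsup_{n\to+\infty}|\tau_n(L')|^{1/n}$ is the modulus of a product of $d$ of the $2\deg\Pi$ roots $\xi$ of $\Pi(\xi+1/\xi)$, counted with multiplicity.
\end{lemma}

\begin{proof}
We have $\omega_{n+1}=\mathcal T_n\omega_n$. The matrices $\mathcal T_n$ converge to the $d$th exterior power $\mathcal T$ of the transpose of the map $(u,u')\mapsto(-u',u+zu')$ on $(\C[z]/\Pi)^2$. The eigenvalues of $\mathcal T$ are the products in the statement. Pituk's theorem \cite{Pi} says that for such a system, unless $\omega_n$ is eventually zero, $\|\omega_n\|^{1/n}$ converges to the modulus of an eigenvalue of $\mathcal T$.

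Let $J$ be the size of $\mathcal T$. We claim that $\max_{0\le j\le J}|Z_{n+j}|/\|\omega_n\|$ stays between positive constants for large $n$. The upper bound follows from $(*)$. Suppose that the lower bound fails. By $(*)$ and the compactness of $\mathcal G$, a limit point gives a sublattice for the chain $(\xi^n,\xi^{-n})_{n\in\Z}$, where $z=\xi+1/\xi$, with $Z_0=\cdots=Z_J=0$. Since $\mathcal T$ is invertible, the Cayley--Hamilton theorem gives $Z_j=0$ for all $j\in\Z$. By (\ref{chr}) this contradicts Lemma \ref{lrules}(e).

As $|\tau_n(L)|^{1/n}\to1$, the lemma follows from the claim and (\ref{chr}).
\end{proof}

\section{The $(3,\alpha)$-case}

In this section $z=1/y$. We take $\beta=3$, except in the last subsection. With $(a)_i$ the rising factorial, put
$$c_{n,i}=\frac{(\frac32)_n}{(3n+3)_n}\,\frac{(-n)_i(-3n-\frac32)_i}{i!\,(\frac32)_i},\qquad
f_n(v)=y^{-n}\sum_{i=0}^nc_{n,i}\,v^{3n+1-i}(4-3v)^i,$$
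$$V_n=\prod_{i=0}^{n-1}\frac{4^i(2i+\frac52)_i}{(3i+3)_i}.$$
The numbers $V_n=1,1,3,26,646,\dots$ are the Hankel determinants evaluated in \cite{Tamm,GX}.

\subsection{The general evaluation}

\begin{lemma}\label{lbase}
The $f_n$, $n\ge0$, are the first components of a chain in $L_v$, with $h_n=V_{n+1}/V_n$.
\end{lemma}

\begin{proof}
Choose polynomials $q,q_1$ of degree at most $n$, not both zero, with $\Phi=q(y)v-q_1(y)=O(y^{2n+1})$. Let $y'=(1-v)(1-3v)$. The three branches of $\Phi/y'$ have sum zero and are permuted by $S_3$. They therefore span the solutions of a second order Fuchsian equation in $y$. Its pairs of exponents are at least
$$(2n+1,-\tfrac12)\ \text{ at }0,\qquad(0,-\tfrac12)\ \text{ at }\tfrac4{27},\qquad(\tfrac23-n,\tfrac13-n)\ \text{ at }\infty,$$
and at least $(1,0)$ elsewhere. The six displayed numbers add up to $1$, so Fuchs's relation forces equality everywhere.

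Pull the equation back to the $v$-line and multiply the solutions by $y'v^{-3n-1}$. The only singular points are then $v=\frac43,1,0$, with exponents $(0,-\frac12)$, $(0,4n+3)$, $(-n,-3n-\frac32)$. The solution $v^{-3n-1}\Phi$ is holomorphic at $v=\frac43$, so it is a multiple of
$${}_2F_1\left(-n,-3n-\tfrac32;\tfrac32;\tfrac4v-3\right).$$
We may thus take $\Phi=y^nf_n$. The Chu--Vandermonde sum gives $\Phi=1$ at $v=1$. Since $q_1(0)=0$, this says that $q(0)=1$, so $z^nq(1/z)$ is monic of degree $n$. Finally $h_n=4^nc_{n,n}=V_{n+1}/V_n$.
\end{proof}

Let $F=\sum a_ky^{k+1}\in\C(v)\setminus\C(y)$ have degree $e$ as a rational function of $v$. Then
\begin{equation}\label{mob}
F=\frac{Av+B}{Cv+D},\qquad A,B,C,D\in\C[z]\ \text{ of degree less than } e,
\end{equation}
because clearing denominators leaves $4e-1$ homogeneous linear equations in $4e$ unknowns. Put
$$\Pi=AD-BC\neq0,\qquad d=\deg\Pi,\qquad\Delta=Cv+D\in\K,\qquad s=\deg\Delta .$$

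\begin{theorem}\label{three}
Let $\ell_1,\dots,\ell_d$ be a basis of the linear forms on $\C[z]v+\C[z]$ that vanish on $\C[z](Av+B)+\C[z](Cv+D)$. Then for $n\ge\max(0,s,\deg C)$,
\begin{equation}\label{eval}
H_{n-1}\doteq\left(\frac{(-1)^d\lc\Pi}{(\lc\Delta)^2}\right)^{n}V_{n-s}\,
\det[\ell_i(f_{n-s+j-1})]_{1\le i,j\le d}.
\end{equation}
In particular $H_n$ is an almost product.
\end{theorem}

\begin{proof}
Apply to $L_F$ rule (d) with $u=C\Delta/\Pi$, and then rule (b) with the multipliers $\Delta$ and $\Pi/\Delta$. The element $(qF-q_1,q)$ goes to
$$\big(q(Av+B)-q_1(Cv+D),\ qA-q_1C\big).$$
So the image is the sublattice of codimension $d$ in $L_v$ cut out by the $\ell_i$. Lemmas \ref{lrules}, \ref{lchain} and \ref{lbase} give (\ref{eval}).

We have $f_n=h_ny^{n+1}(1+e_ny+\cdots)$ with $e_n$ rational in $n$, and (\ref{rec}) gives $b_n=e_n-e_{n-1}$. So the coefficients of (\ref{rec}) are rational in $n$. All shifts of $Z_n$ therefore lie in the span over $\C(n)$ of the coordinates of $\omega_n$, and $Z_n$ is P-recursive.
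\end{proof}

Each $\ell_i$ kills the multiples of $\Pi$. It is thus a fixed combination of Laurent coefficients at the points of the $v$-sphere where $\Pi(1/y)=0$. Each entry in (\ref{eval}) is then a sum of $O(n)$ hypergeometric terms, and the determinant is a sum of $O(n^d)$ such terms. For (\ref{gf}) we have $e\le\max(\alpha,3-\alpha)$, and hence $d\le|2\alpha-3|+1$.

\subsection{The $(3,2)$-case}

\begin{corollary}
Let $t^2=3x$ and $\Lambda_n(t)=\sum_{i=0}^nc_{n,i}(t+3)^i(t-1)^{n-i}$. Then for $n\ge0$,
$$H_n^{(3,2)}(x)=\frac{V_n}{2t}\Big((t-1)\Lambda_{n+1}(t)\Lambda_n(-t)+(t+1)\Lambda_{n+1}(-t)\Lambda_n(t)\Big).$$
\end{corollary}

\begin{proof}
Both sides are polynomials, so we may take $x$ generic. In (\ref{mob}) use
$$A=z,\quad B=-3x,\quad C=(5x-3)z-9x^2,\quad D=(1-3x)z+3x(3+x).$$
Then $Av+B=zv\,(1-3x(1-v)^2)$ and $\Delta=z(1-3v)(1-xv)(1-3x(1-v)^2)$. We find $d=2$, $s=1$ and $\lc\Pi=\lc\Delta=1-3x$. The two forms are the evaluations at $v=1\mp1/t$, and $f_n(1-1/t)=t^{-1}(t-1)^{n+1}\Lambda_n(t)$. Substitute in (\ref{eval}) and fix the constant from $H_0=1$.
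\end{proof}

For instance $H_1=3-3x$ and $H_2=26-69x+27x^2$. At $x=1$ the corollary evaluates the Hankel determinant of $\binom{3k+3}{k}$.

\subsection{The cases $\beta\le2$}

If $F\in\C(y)$, as always happens for $\beta=1$, then $H_n=0$ for large $n$. For $\beta=2$ we have $v^{2n+1}=q(y)v-q_1(y)$ with degrees at most $n$ and $q(0)=1$. So $f_n=v^{2n+1}/y^n$ gives a chain in $L_v$ with $h_n=1$ and $b_n=2$. Every $F\in\C(v)$ is a quotient $(Av+B)/D$, and the proof of Theorem \ref{three} applies with $V_n=1$. This completes the ``if'' part of Theorem \ref{main}.

\section{The $(\beta,\alpha)$-case for $\beta\ge4$}

\begin{theorem}\label{four}
Let $\beta\ge4$ and let $F=\sum a_ky^{k+1}$ belong to $\C(v)\setminus\C(y)$. Then the sequence of Hankel determinants of $\{a_k\}$ is not an almost product.
\end{theorem}

The proof fills this section. Put $p=\beta-1$. The map $v\mapsto y$ is branched only over $0$, $\infty$ and $y_c=p^p/\beta^\beta$. We now use the variables
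$$z=2-\frac{4y_c}{y}=\xi+\frac1\xi,\qquad\xi=e^{i\phi},\qquad y=\frac{y_c}{\sin^2(\phi/2)},$$
so that $\K=\C((\xi))$. Expanding $F$ in this $1/z$ is an affine change of the moment variable. It multiplies $H_{n-1}$ by $(-4y_c)^{n^2}$. So it suffices to show that $\tau_n(L_F)$, formed with the new $z$, is not an almost product.

\subsection{The reflection equation}

Let $\T$ be the unit circle without the point $1$, parametrized by $0<\phi<2\pi$. For a function $u$ on $\T$ put $\tilde u(\phi)=u(2\pi-\phi)$, that is, $\tilde u(\xi)=u(1/\xi)$.

Let $\A$ be the ring of functions that are meromorphic at all points of $\{|\xi|\le1,\ \xi\ne1\}$, have finitely many poles there, and are $O((1-|\xi|)^{-c})$ for some $c$ as $\xi\to1$ in the open disc. Let $\A_0$ consist of those that are holomorphic in the open disc. Expansion at $\xi=0$ embeds $\A$ in $\K$. For $r$ meromorphic on $\T$, consider the $\C(z)$-vector space
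$$\M(r)=\{(f,g)\in\A^2:\ g=\tilde f+rf\ \text{ on }\T\}.$$

Call $r$ \emph{admissible} if $r=R+C$, where $R\in\A_0$, the function $C=\sum_{k\in\Z}c_k\xi^{-k}$ is square integrable and analytic on $\T$, and the matrices $K_n=[c_{2n+i+j}]_{i,j\ge0}$ satisfy $\limsup_{n\to\infty}\|K_n\|<1$. We let $K_n$ act on the Hardy space $H^2$ through Taylor coefficients.

\begin{lemma}\label{lmar}
Let $r$ be admissible, and choose $n_0\ge1$ with $\sup_{n\ge n_0}\|K_n\|<1$. For $n\ge n_0$ put
$$m_n=(1+K_n)^{-1}1,\qquad f_n=\xi^nm_n,\qquad\psi_n=(f_n,\tilde f_n+rf_n).$$
\begin{enumerate}
\item[(a)] The $\psi_n$ lie in $\M(r)$, have no poles in $0<|\xi|<1$, and form a chain in a lattice $L(r)$. Here
\begin{equation}\label{hb}
h_n=m_n(0)\to1,\qquad b_n=\frac{m_n'(0)}{h_n}-\frac{m_{n-1}'(0)}{h_{n-1}}\to0,
\end{equation}
and $W(\psi_n,\psi_{n+1})=h_n(1/\xi-\xi)$.
\item[(b)] Every $\psi\in\M(r)$ is a combination of $\psi_n,\psi_{n+1}$ over $\C(z)$. If $\psi$ has no poles in $0<|\xi|<1$, the finite poles of the coefficients lie in $[-2,2]$.
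\end{enumerate}
\end{lemma}

\begin{lemma}\label{lszego}
Let $\Psi\not\equiv0$ be an algebraic function of $\xi$, meromorphic on $\T$, with $\tilde\Psi=\Psi$ and of exact order $\phi^{2\varkappa}$ as $\phi\to0^+$. Then $\Psi=T\tilde T$ with $T^{\pm1}\in\A_0$. The function $(1-\xi)^{-\varkappa}T$ is H\"older continuous and nonzero near $1$ in the closed disc, and
$$\log|T(0)|^2=\frac1{2\pi}\int_0^{2\pi}\log|\Psi|\,d\phi .$$
\end{lemma}

\begin{lemma}\label{llocal}
Let $r$ be meromorphic on $\T$ with finitely many poles. Let $R$ be holomorphic at all points $\xi\neq1$ of the closed disc near $1$, with $R=O(|1-\xi|^{-c})$. Suppose that $r-R$ has one-sided limits at $1$ along the circle, whose difference has modulus less than $2$. Then $r$ is admissible.
\end{lemma}

These three lemmas are proved in Appendix I.

\subsection{The branches of the generating function}

The $\beta$ roots of $v(1-v)^p=y$ are holomorphic functions of $\phi$ in the upper half-plane. They continue across $(0,2\pi)$. This includes $\phi=\pi$, because $y-y_c$ has a double zero there.

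Let $v_0$ be the root that tends to $0$ as $\xi\to0$. It has period $2\pi$, and along $\re\phi=\pi$ it increases to the double root $1/\beta$ at $\phi=\pi$. So $v_1=\tilde v_0$ is the other root equal to $1/\beta$ at $\pi$, and the remaining roots are unchanged by the tilde. The $p$ roots other than $v_0$ tend to $1$ as $\xi\to0$, and $\phi\mapsto\phi+2\pi$ permutes them cyclically. Number them so that $v_{j+1}(\phi)=v_j(\phi+2\pi)$, with $v_{p+1}=v_1$.

The permutations $(0\,1)$ and $(1\,2\cdots p)$ generate $S_\beta$, which is therefore the Galois group over $\C(y)$. Since $F\notin\C(y)$, the functions $F_j=F(v_j)$, $0\le j\le p$, are distinct. Note that $F_0\in\A$.

Put $w=F_0-F_1$, so that $\tilde w=-w$. Near $\phi=0$ there is a Puiseux expansion $F_0=\sum c_\lambda y^{-\lambda}$. We have $F_1(\phi)=F_0(-\phi)$ for small $\phi>0$, and the passage from $\phi$ to $-\phi$ through the upper half-plane turns $1/y$ once around $0$. Hence $w=\sum c_\lambda(1-e^{2\pi i\lambda})y^{-\lambda}$. So $w$ has exact order $\phi^{2\lambda}$ for some rational $\lambda\notin\Z$.

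By Lemma \ref{lszego}, $w=(\xi-1/\xi)E\tilde E$, where $E$ has order $(1-\xi)^{\lambda-1/2}$ at $1$. In the upper half-plane define
$$\sigma(\phi)=\frac{(1/\xi-\xi)E(\xi)^2}{w(\phi)},\qquad\rho(\phi)=\sigma(\phi+2\pi)-\sigma(\phi).$$
Both have period $2\pi p$. Multiplying $E$ by factors $(\xi-a)/(1-a\xi)$ with $|a|<1$ does not change $E\tilde E$. We use finitely many of these to make $\sigma$ holomorphic in the upper half-plane and $O(|\xi|)$ as $\xi\to0$. We still have $E^{\pm1}\in\A$.

On $\T$ we have $\sigma=-E/\tilde E$, so $\sigma\tilde\sigma=1$. At $\phi=0$ and at $\phi=2\pi$ the numerator and denominator of $\sigma$ have the same order. So $\sigma$ is H\"older continuous near these points in the closed half-plane. Since $(1-\xi)/(1-1/\xi)=e^{i(\phi-\pi)}$, its values there are $-e^{\mp i\pi(\lambda-1/2)}$. Therefore the limit $\rho_1$ of $\rho$ at $\phi=0$ satisfies
\begin{equation}\label{jump}
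|\rho_1|=2|\cos\pi\lambda|<2 .
\end{equation}
Direct substitution shows that
\begin{equation}\label{embed}
(f,g)\mapsto\big(f/E,\ (1/\xi-\xi)Eg\big)\quad\text{maps $L_F$ into }\M(\sigma).
\end{equation}

\subsection{Continuation to complex orders}

On the positive imaginary axis, regard $\rho$ as a function of $\xi\in[0,1]$. It is H\"older continuous and $O(\xi)$. Put
$$\kappa(s)=\frac1{2\pi i}\int_0^1u^{s-1}\rho(u)\,du,\qquad
C_s(\xi)=\frac1{2\pi i}\int_0^1\frac{u^s\rho(u)}{\xi-u}\,du=\sum_{k\ge1}\kappa(s+k)\xi^{-k},$$
and $K(\nu)=[\kappa(2\nu+i+j)]_{i,j\ge0}$. Hilbert's inequality $\int_0^1|m|^2\le\pi\|m\|^2$ for $m\in H^2$ gives
$$\|K(\nu)\|\le\tfrac12\max_{0\le u\le1}u^{2\re\nu-1}|\rho(u)| .$$
By (\ref{jump}), the norm is at most some $\vartheta<1$ in a right half-plane. There we define $m_\nu=(1+K(\nu))^{-1}1$, and $h(\nu)$, $b(\nu)$ as in (\ref{hb}). We have $\re h(\nu)\ge(1-\vartheta)\|m_\nu\|^2\ge(1-\vartheta)/4$. Thus
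\begin{equation}\label{bounded}
h,\ 1/h\ \text{ and }\ b\ \text{ are bounded and holomorphic in a right half-plane.}
\end{equation}

For $\re s>0$ and $Q=e^{2\pi is}$ with $Q^p\ne1$, define
$$r_s(\phi)=\frac{e^{is\phi}}{Q^p-1}\sum_{j=0}^{p-1}Q^j\rho(\phi+2\pi j).$$
Then $r_{s+2}=\xi^2r_s$, and the sum telescopes to give
\begin{equation}\label{feq}
r_s(\phi+2\pi)-r_s(\phi)=e^{is\phi}\rho(\phi).
\end{equation}
Identify the strip $0<\re\phi<2\pi$ with the disc slit along $[0,1]$. By (\ref{feq}) and the Plemelj formula, $r_s$ and $C_s$ have the same jump across the slit. Both are bounded near $0$ and have at most power growth at $1$. Hence $r_s-C_s\in\A_0$. So $r_s$ is admissible, with $K_n=K(n+s/2)$. In the same way $\sigma-C_0\in\A_0$, and $\sigma$ is admissible with $K_n=K(n)$.

Write $L_\theta=L(r_{2\theta})$ and $\hat m_\nu=\tilde m_\nu+r_{2\nu}m_\nu$. For large $n$ the chain of $L_\theta$ is
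\begin{equation}\label{chain}
\psi_n=(\xi^nm_{\theta+n},\ \xi^{-n}\hat m_{\theta+n}),\qquad h_n=h(\theta+n),\qquad b_n=b(\theta+n).
\end{equation}
Splitting $r_{2\nu}$ into $C_{2\nu}$ and $r_{2\nu}-C_{2\nu}$ shows that the Taylor coefficients of $\hat m_\nu$, like those of $m_\nu$, are meromorphic in $\nu$ in a right half-plane. The second component of (\ref{rec}) is
$$z\hat m_\nu=\xi^{-1}\hat m_{\nu+1}+b(\nu)\hat m_\nu+\frac{h(\nu)}{h(\nu-1)}\,\xi\,\hat m_{\nu-1},\qquad\hat m_\nu(0)=1 .$$
It expresses $b(\nu)$, $h(\nu)/h(\nu-1)$ and the coefficients of $\hat m_{\nu-1}$ rationally in those of $\hat m_\nu$ and $\hat m_{\nu+1}$. The first component then gives $m_{\nu-1}$. So all these functions continue meromorphically to $\nu\in\C$. For $\re\theta>0$ outside a countable set, (\ref{chain}) is therefore a chain in $L_\theta$ indexed by all $n\in\Z$.

\subsection{Growth in the negative direction}

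Put
$$u_j=\frac{F_0-F_1}{F_0-F_j},\qquad\Sigma=\sum_{j=1}^pQ^{j-1}(u_j-u_{j+1}),$$
where $u_1=u_{p+1}=1$. Since $\sigma(\phi+2\pi j)=\sigma u_{j+1}$, we have $r_s=e^{is\phi}\sigma\Sigma/(1-Q^p)$. Therefore
\begin{equation}\label{psi}
\Psi:=1-r_s\tilde r_s=\frac{\N(Q,\phi)}{(1-Q^p)^2},\qquad\N=(1-Q^p)^2-Q\,\Sigma\,\tilde\Sigma .
\end{equation}
Here $\N$ is a monic polynomial in $Q$ with constant term $1$. Its coefficients are algebraic in $\xi$ and unchanged by the tilde. Define
$$I(Q)=\frac1{2\pi}\int_0^{2\pi}\log|\N(Q,\phi)|\,d\phi .$$

\begin{proposition}\label{pleft}
Fix a nonzero polynomial $\Pi$. Let $\re\theta>0$, with $\theta$ outside a countable set, and put $Q=e^{4\pi i\theta}$. Then every lattice $L'$ with $\Pi L_\theta\subset L'\subset L_\theta$ satisfies
$$\limsup_{N\to+\infty}\frac{\log|\tau_{-N}(L')|}{N}=I(Q)-2\log|1-Q^p|+c,$$
where $c$ belongs to a finite set that depends only on $\Pi$.
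\end{proposition}

\begin{proof}
Let $r=r_{2\theta}$. The constant term of $\N$ is $1$, so after excluding finitely many $Q$ we may assume that $\Psi$ does not tend to $0$ as $\phi\to0$. Factor $\Psi=T\tilde T$ by Lemma \ref{lszego}. If $g=\tilde f+rf$, then $\tilde g=\Psi f+\tilde rg$. Hence
\begin{equation}\label{flip}
(f,g)\mapsto(g/T,\ Tf)\quad\text{maps $\M(r)$ into $\M(r^*)$, where } r^*=-\tilde r\,T/\tilde T .
\end{equation}

We show that $r^*$ is admissible. Near $\xi=1$ use the coordinate $\phi$ near $0$, and let $R$ be the function $r_{2\theta}(\phi)$ in the closed upper half-plane there. By (\ref{feq}), $r-R$ has the one-sided limits $0$ and $\rho_1$ on the circle. Since $\Sigma$ has a Puiseux expansion, there are two cases.

Suppose that $R$ has a finite limit. Then $\Psi$ has a finite nonzero limit, so $T/\tilde T\to1$ and $r^*=-\tilde r+o(1)$. Thus $r^*$ has a jump of modulus $|\rho_1|$.

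Suppose instead that $R$ has exact order $\phi^{-\varkappa}$ with $\varkappa>0$. Then $\Psi\sim-r\tilde r$. So $T/R$ has a limit at $1$, whose square is $\lim\Psi/(r\tilde r)=-1$. Therefore
$$r^*-\frac{T^2}{R}=\frac{T^2}{r-1/\tilde r}-\frac{T^2}{R}=(r-R)+o(1).$$
In both cases (\ref{jump}) and Lemma \ref{llocal} show that $r^*$ is admissible.

Let $L^*$ and $L'^*$ be the images of $L_\theta$ and $L'$ under (\ref{flip}). This map changes only the sign of $W$. By Lemma \ref{lmar}, the matrix expressing a basis of $L^*$ in a basis of $L(r^*)$ has constant nonzero determinant, and its finite poles lie in $[-2,2]$. So there is a polynomial $\Pi_1$ with roots in $[-2,2]$ such that $\Pi_1L^*\subset L(r^*)$ and $\Pi_1L(r^*)\subset L^*$. Then
$$\Pi_1^2\,\Pi\,L(r^*)\subset\Pi_1L'^*\subset L(r^*).$$
The roots of $\Pi_1(\xi+1/\xi)$ have modulus $1$. By Lemma \ref{lgrowth} and rule (b), $\limsup|\tau_N(L'^*)|^{1/N}$ is therefore the modulus of a product of some of the roots of $\Pi(\xi+1/\xi)$. Finally, rules (b) and (c) give $\tau_{\delta-N}(L')\doteq T(0)^{2N}\tau_N(L'^*)$, where $\delta$ is the degree of $L'$. Lemma \ref{lszego} and (\ref{psi}) supply $|T(0)|$.
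\end{proof}

\subsection{Growth of an almost product}

We need a variant of Carlson's theorem, proved in Appendix II.

\begin{lemma}\label{lcarl}
For $s$ in a finite set of real numbers, let $\Phi_s$ be holomorphic in a right half-plane with $|\Phi_s(\nu)|\le|\nu|^Ce^{C\re\nu}$. If $\sum_sn^{sn}\Phi_s(n)=0$ for all large integers $n$, then every $\Phi_s$ is identically zero.
\end{lemma}

\begin{proposition}\label{pap}
Suppose that $\tau_n(L_F)$ is an almost product. Then for almost every $\theta$ with $\re\theta>0$, the number $I(Q)-2\log|1-Q^p|$, where $Q=e^{4\pi i\theta}$, is the value at $\theta$ of one of finitely many fixed functions of the form
$$c+\frac1M\sum_j\epsilon_j\log|\sin\pi(\theta/M+\eta_j)| .$$
\end{proposition}

\begin{proof}
\emph{Step 1: normalization.} By (\ref{embed}) and Lemma \ref{lmar}(b), a polynomial multiple of the image of $L_F$ is a sublattice of $L(\sigma)$. Let $d$ be its codimension, and choose $\Pi\neq0$ so that it contains $\Pi L(\sigma)$. Rule (b) and (\ref{chr}) give
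\begin{equation}\label{hyp}
\tau_n(L(\sigma))Z_n=\sum_\mu P_\mu(n)S_\mu(n)\qquad\text{for large }n .
\end{equation}
Barnes's multiplication formula \cite{Ba} has the shape
$$G(ku)=c_1c_2^{u}\,k^{k^2u^2/2}\prod_{i,j=0}^{k-1}G\Big(u+\frac{i+j}k\Big).$$
Using it, and absorbing exponentials and gamma factors in the $S_\mu$, we may assume that
$$P_\mu(\nu)=\gamma_\mu^{\nu^2}\prod_jG(\nu/M+\eta_{\mu j})^{\epsilon_{\mu j}},\qquad0\le\re\eta_{\mu j}<1,$$
with one positive integer $M$, and that the $P_\mu$ are distinct. The shifts of $S_\mu$ span a finite-dimensional space over $\C(n)$. So $S_\mu$ satisfies a recurrence $\mathcal R_\mu$ that involves only shifts by multiples of $M$. Stirling's formula for $G$ \cite{Ba} gives, in a right half-plane,
\begin{equation}\label{stir}
\log P_\mu(\nu)=A\nu^2\log\nu+B\nu^2+A_1\nu\log\nu+B_1\nu+O(\log|\nu|),
\end{equation}
with constants depending on $\mu$, of which $A$ and $B$ are real.

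\emph{Step 2: continuation of (\ref{hyp}).} Fix $J\geq0$. By $(*)$, the vector $(\tau_{n+j}Z_{n+j}/\tau_n)_{|j|\le J}$ is given by a universal expression, linear in $\omega_n$. Let $X(\nu,\omega)$ be that expression with $h(\nu+i)$, $b(\nu+i)$, $\omega$ in place of $h_{n+i}$, $b_{n+i}$, $\omega_n$. Let $Y(\nu)$ be the matrix with the columns
$$\big(P_\mu(\nu+j)S(\nu+j)/P_\mu(\nu)\big)_{|j|\le J}.$$
Here $\mu$ varies, and $S$ runs over the solutions of $\mathcal R_\mu$ on $\nu+\Z$ whose initial values at $\nu,\nu+1,\dots$ are the unit vectors. Each $S(\nu+j)$ is rational in $\nu$. Let $k$ be the generic rank of $Y$. By (\ref{hyp}), the statement
\begin{equation}\label{rank}
\operatorname{rank}\,[\,Y(\nu)\mid X(\nu,\omega)\,]\le k\quad\text{for some point $\omega$ of }\mathcal G
\end{equation}
holds for all large integers $\nu$.

Since $\mathcal G$ is projective, elimination theory shows that (\ref{rank}) is equivalent to the vanishing of finitely many polynomials in the $h(\nu+i)^{\pm1}$, the $b(\nu+i)$ and the entries of $Y(\nu)$. By (\ref{stir}),
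$$P_\mu(\nu+j)/P_\mu(\nu)=\nu^{2Aj\nu}\exp\big((A+2B)j\nu+O(\log|\nu|)\big).$$
Together with (\ref{bounded}), this shows that each of these polynomials has the form $\sum_s\nu^{s\nu}\Phi_s(\nu)$ of Lemma \ref{lcarl}. So they vanish identically.

Now fix $\theta$ outside a countable set. We may assume that the entries above are finite, that $Y(\theta)$ has its generic rank for every $J$, and that each $\mathcal R_\mu$ can be run in both directions on $\theta+\Z$. For each $J$, the points $\omega$ with $X(\theta,\omega)$ in the column space of $Y(\theta)$ form a nonempty closed subset of $\mathcal G$. These sets decrease as $J$ grows, so they have a common point. It defines a lattice $L'$ with $\Pi L_\theta\subset L'\subset L_\theta$. The solution spaces of the $\mathcal R_\mu$ are finite-dimensional, so one choice of solutions $S_\mu^\theta$ serves for all $J$. By (\ref{chr}),
\begin{equation}\label{cont}
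(-1)^{dn}\tau_{n+d}(L')\doteq\sum_\mu P_\mu(\theta+n)S_\mu^\theta(\theta+n)\qquad\text{for all }n\in\Z .
\end{equation}

\emph{Step 3: the growth of (\ref{cont}).} Put $n=-N$ and let $N\to+\infty$ in a class $N\equiv N_0\pmod M$, $0\le N_0<M$. Say that a sequence $q_N$ has \emph{type} $(A,B,A',B')\in\mathbb R^4$ if
$$\limsup\frac{\log|q_N|-AN^2\log N-BN^2-A'N\log N}{N}=B'.$$
A finite sum of sequences of distinct types has the lexicographically largest of these types.

Replacing $u$ by $u-1$ multiplies $|G(u)/G(2-u)|$ by $|\sin\pi u|/\pi$. With Stirling's formula this gives
\begin{align*}
\log|P_\mu(\theta-N)|={}&AN^2\log N+BN^2+(A_2-2A\re\theta)N\log N\\
&+\big(B_2-(A+2B)\re\theta+U_\mu(\theta-N_0)\big)N+O(\log N),
\end{align*}
where $A_2,B_2$ depend only on $\mu$, and
$$U_\mu(\theta)=\frac1M\sum_j\epsilon_{\mu j}\log|\sin\pi(\theta/M+\eta_{\mu j})| .$$

For $S_\mu^\theta$ we use the Perron--Kreuser theorem; see \cite[Theorem 2]{MS}. It attaches to a recurrence with polynomial coefficients a finite set of real pairs $(s,c)$, determined by the leading terms of the coefficients. Every solution $q_k$ that is not eventually zero has $\limsup|q_k/k!^s|^{1/k}=e^c$ for one of these pairs. For $q_k=S_\mu^\theta(\theta-N_0-Mk)$ the leading terms do not depend on $\theta$. Hence each term of (\ref{cont}) either is eventually zero on the class, or has a type $(A,B,A',B')$ with
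$$B'=U_\mu(\theta-N_0)-(A+2B)\re\theta+c,$$
where $c$ lies in a fixed finite set.

Suppose that $\mu\ne\mu'$ have the same $A$ and $B$. Then $U_\mu-U_{\mu'}$ is not constant. Otherwise, comparing singularities, the two products would have the same $G$-factors, and then the same $\gamma$. So for almost every $\theta$ the types in (\ref{cont}) are distinct. The exponential growth rate of the sum on the class is then $\pm\infty$, unless the largest type has $A=B=A'=0$. In that case it is $U_\mu(\theta-N_0)+c$.

The maximum of these rates over $N_0$ is the finite number given by Proposition \ref{pleft}. This proves the assertion.
\end{proof}

\subsection{The singularity of the growth rate}

Only now do we use that $\beta\ge4$.

\begin{lemma}\label{lroot}
The polynomial $\N(\cdot,\phi)$ has a nonconstant root $\zeta(\phi)$ that is simple at $\phi=\pi$ and satisfies $\zeta(\phi)=\zeta(\pi)+O((\phi-\pi)^2)$.
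\end{lemma}

\begin{proof}
For $2\le j\le p$, the function
$$\frac1{u_j}-\frac12=\frac{(F_0+F_1)/2-F_j}{F_0-F_1}$$
changes sign under the tilde. So it has a zero or a pole at $\pi$, or vanishes identically, and $u_j(\pi)\in\{0,2\}$. Thus $\N$ is holomorphic at $\phi=\pi$, and $\N(Q,\pi)\in\Z[Q]$. Modulo $2$ we have $\Sigma\equiv\tilde\Sigma\equiv1+Q^{p-1}$ there, and so
$$\N(Q,\pi)\equiv(1+Q)(1+Q^{2p-1}).$$
Since $\Sigma$ vanishes at $Q=1$, the factor $(Q-1)^2$ divides $\N$. The monic polynomial $\N(Q,\pi)/(Q-1)$ is separable modulo $2$, so its roots are simple. The roots of $\N/(Q-1)$ are therefore holomorphic near $\pi$ and even in $\phi-\pi$. One of them is the constant $1$.

It remains to see that they are not all constant. Since $p\ge3$, the coefficient of $Q^2$ in $\N$ is
$$-(1-\tilde u_2)(u_2-u_3)-(1-u_2)(\tilde u_2-\tilde u_3)=2-\chi-\frac1\chi,\qquad
\chi=\frac{(F_0-F_2)(F_1-F_3)}{(F_0-F_3)(F_1-F_2)} .$$
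If the cross-ratio $\chi$ were constant, it would be fixed by the Galois group $S_\beta$. This would give $\chi=1/\chi=1-\chi$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Let $Q_*=\zeta(\pi)$. Then $Q_*\ne0$, and $\N(Q_*,\cdot)$ is not identically zero.

The function $I$ is continuous near $Q_*$. Indeed, near each point of $[0,2\pi]$ choose a local variable $t$, using a Puiseux variable at the two ends. By the Weierstrass preparation theorem, $\log|\N|$ is locally the sum of a continuous function, a multiple of $\log|t|$, and finitely many terms $\log|t-t_j(Q)|$. The integral of this sum is continuous in $Q$.

Suppose that the determinants are an almost product. By Proposition \ref{pap}, almost everywhere near $Q_*$ the function $I$ agrees with one of finitely many functions of the form $k\log|Q-Q_*|+(\text{harmonic})$. By continuity, close to $Q_*$ only those with $k=0$ and with value $I(Q_*)$ at $Q_*$ can occur. Hence
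\begin{equation}\label{lip}
I(Q)=I(Q_*)+O(|Q-Q_*|).
\end{equation}
On the other hand, Jensen's formula and Lemma \ref{lroot} give, for small $\varepsilon>0$,
$$\frac1{2\pi}\int_0^{2\pi}I(Q_*+\varepsilon e^{it})\,dt-I(Q_*)
=\frac1{2\pi}\int_0^{2\pi}\sum_{\N(\zeta',\phi)=0}\log^+\frac{\varepsilon}{|\zeta'-Q_*|}\,d\phi\ \ge\ c\sqrt\varepsilon$$
with $c>0$. This contradicts (\ref{lip}).
\end{proof}

Applied to (\ref{gf}), Theorem \ref{four} completes the proof of Theorem \ref{main}. Applied also to $F=y/(1-v)$, it gives the following.

\begin{corollary}
For $\beta\ge4$ and every integer $\alpha$, the Hankel determinants of $\binom{\beta k+\alpha}{k}$ have neither a product nor an almost product evaluation. The same holds for the Fuss--Catalan numbers $\frac1{(\beta-1)k+1}\binom{\beta k}{k}$.
\end{corollary}

\section{Remarks}

The computation (\ref{psi}) shows what is special about $\beta=3$. There are only three branches, so no cross-ratio appears, and
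$$\Psi=\frac{1+Q+Q^2}{(1+Q)^2}$$
is independent of $\phi$. With $Q=e^{4\pi in}$, its zeros and poles agree modulo $1$, with multiplicity, with those of
$$\frac{V_{n+1}V_{n-1}}{V_n^2}=\frac{9(3n+1)(3n+2)(6n-1)(6n+1)}{4(4n-1)(4n+1)^2(4n+3)} .$$
For $\beta\ge4$ the zeros of $\Psi$ move with $\phi$, and finitely many $G$-functions cannot account for them.

The negative half of Theorem \ref{main} refers to Definition \ref{def}. It does not address sums in which the arguments of the $G$-functions themselves depend on an unbounded summation index. It confirms that the list of product cases proposed in \cite{ERR08} needs no entry with $\beta\ge4$. We have not determined which $\alpha$ give a single product when $\beta\le3$.

\section{Appendix I: The lemmas on the reflection equation}

\begin{proof}[Proof of Lemma \ref{lmar}]
For $m\in H^2$ and $i\ge0$, the coefficient of $\xi^{-i}$ in the integrable function $\tilde m+\xi^{2n}Cm$ is the $i$th coefficient of $(1+K_n)m$. Hence
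$$g_n^\circ:=\tilde f_n+Cf_n\in\xi^{-n}(1+\xi H^1).$$
Near a point of $\T$, the function $\tilde f_n$ is holomorphic outside the circle and $g_n^\circ-Cf_n$ is holomorphic inside. They have the same $L^1$ boundary values, so they continue each other. Thus $f_n$ and $g_n^\circ$ are analytic on $\T$. Functions in $H^1$ are $O((1-|\xi|)^{-1})$, so $\psi_n=(f_n,g_n^\circ+Rf_n)$ lies in $\M(r)$. Its second component is $\xi^{-n}(1+O(\xi))$.

We have $\re m_n(0)=\re\langle m_n,(1+K_n)m_n\rangle>0$, so $h_n\ne0$. The function
$$f=zf_n-f_{n+1}-b_nf_n-(h_n/h_{n-1})f_{n-1}$$
lies in $\xi^nH^2$. For one choice of $b_n$ we also have $\tilde f+Cf\in\xi^{1-n}H^1$. Then $(1+K_n)\xi^{-n}f=0$, so $f=0$. This proves (\ref{rec}), and the coefficient of $\xi^n$ gives the formula for $b_n$. The limits in (\ref{hb}) hold because $m_n-1=-(1+K_n)^{-1}K_n1$ and $\|K_n1\|\to0$.

For $\psi,\psi'\in\M(r)$, the function $W=W(\psi,\psi')\in\A$ equals $f\tilde f'-f'\tilde f$ on $\T$. So $W(1/\xi)=-W(\xi)$ extends it meromorphically to the sphere minus $1$. Near $\phi=0$ it is holomorphic for $\phi\ne0$ and is $O(|\operatorname{Im}\phi|^{-c})$. The mean value inequality for $\log|W|$, on the disc of radius $|\phi|/2$ about $\phi$, improves this to $O(|\phi|^{-c})$. Hence $W$ is rational, and $W/(1/\xi-\xi)\in\C(z)$.

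The function $W(\psi_n,\psi_{n+1})$ is integrable on the circle, has no poles in $0<|\xi|<1$, and is $h_n/\xi+O(1)$ at $0$. So it equals $h_n(1/\xi-\xi)$. The $\psi_n$ therefore form a chain in a lattice of degree $1$. Part (b) follows by Cramer's rule.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lszego}]
Let $T_1=(1-\xi)^\varkappa\prod_j(1-\xi/\xi_j)^{k_j}$. Here $\xi_j$ runs over the zeros and poles of $\Psi$ with $0<\phi\le\pi$, and $k_j$ is the order of $\Psi$ there. At $\xi=-1$ the order is even and we take half of it.

Then $\Psi/(T_1\tilde T_1)$ is even, nonzero and H\"older continuous on the whole circle, and analytic on $\T$. It has an even logarithm $\sum e_k\xi^k$ with the same regularity. By Privalov's theorem, $e_0/2+\sum_{k>0}e_k\xi^k$ is H\"older continuous on the closed disc. It is analytic on $\T$, as one sees by moving the contour in its Cauchy integral. Multiplying its exponential by $T_1$ gives $T$. The formula for $|T(0)|$ holds because $T_1(0)=1$ and $\log|T_1|$ has mean zero on the circle.
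\end{proof}

\begin{proof}[Proof of Lemma \ref{llocal}]
Choose an integer $k>c$. In the domain of $R$, with the point $1$ added, take an arc $\Gamma$ that follows the circle counterclockwise through $1$ and has both ends bent outside the closed disc. For $|\xi|<1$ put
$$R_1(\xi)=\frac{(1-\xi)^{-k}}{2\pi i}\int_\Gamma\frac{(1-u)^kR(u)}{u-\xi}\,du .$$
Pushing $\Gamma$ outward away from $1$ shows that $R_1\in\A_0$. Pushing it inward near $1$ shows that $R_1-R$ is meromorphic at $1$. Subtract from $r-R_1$ a suitable rational function with poles on the circle; such a function lies in $\A_0$. We obtain a function $C$ that is analytic on $\T$ and has one-sided limits at $1$, with a jump $j$ satisfying $|j|<2$.

Thus $C$ is $j(\pi-\phi)/2\pi$ plus a continuous function on the circle. Approximate the continuous part uniformly by trigonometric polynomials, which do not affect $K_n$ for large $n$. The norm of a Hankel matrix is at most the supremum of the modulus of its symbol. Hence $\limsup\|K_n\|\le|j|/2<1$.
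\end{proof}

\section{Appendix II: A variant of Carlson's theorem}

\begin{proof}[Proof of Lemma \ref{lcarl}]
Suppose not, and let $s$ be the largest index with $\Phi_s\not\equiv0$. The hypothesis gives $|\Phi_s(n)|^{1/n}\to0$. For a large integer $n_0$, the function
$$\Phi(\nu)=\Phi_s(\nu+n_0)\,e^{-C\nu}(\nu+n_0)^{-C-2}$$
is holomorphic and $O((1+|\nu|)^{-2})$ on $\re\nu\ge0$. By Mellin inversion, $\Phi(\nu)=\int_0^1u^{\nu-1}\varphi(u)\,du$ for $\re\nu>0$, with $\varphi$ bounded and continuous. For $|\zeta|>1$,
$$\int_0^1\frac{\varphi(u)}{\zeta-u}\,du=\sum_{n\ge1}\Phi(n)\zeta^{-n}.$$
The series converges for all $\zeta\ne0$. So the integral has no jump across $(0,1)$, and $\varphi=0$. Hence $\Phi_s\equiv0$, a contradiction.
\end{proof}

\end{document}
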